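\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=3cm,right=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{condition}{Condition}
\numberwithin{equation}{section}
\newcommand{\dd}{{\rm d}}
\newcommand{\E}{{\rm E}}
\newcommand{\ii}{{\rm i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\top@}{\top}
\newcommand{\pto}{\overset{p}\to}

\begin{document}

\title[Necessary and sufficient conditions for second difference estimators]{Necessary and sufficient conditions in the CLT for second difference estimators, with an application to jumps in volatility and intensity}
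\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rolling quadratic variations are the building blocks of second difference estimators. Stoltenberg, Mykland and Zhang stated a central limit theorem for them, for triangular arrays of semimartingales with asymptotically negligible jumps and mean square continuous spot covariances. We remove both restrictions and give a condition that is necessary as well as sufficient. Provided the characteristics do not react to the process on the time scale of the rolling window, the contributions from the different lags converge stably to a conditionally Gaussian white noise if and only if a double integral of the quadratic variation converges in probability to its variance. Jumps of any activity are allowed, and the weights and the filtration are arbitrary. Examples show that the Lindeberg condition of the earlier theorem guarantees neither normality nor its variance formula. For a window of length $h$, the critical jump sizes for these two properties are $h^{1/4}$ and $h^{1/2}$. As an application we derive the limit law of the two-scales estimator of the volatility-intensity covariation when both processes jump.
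\end{abstract}

\maketitle

\section{Introduction}

Spot volatility and trading intensity are not observed, but their integrals can be estimated well from high frequency data. Multiplying second differences of two such estimates, and summing over rolling windows, gives an estimator of the quadratic covariation of the spot processes. This device is due to Mykland and Zhang \cite{MZ}. Its error is a sum of rolling quadratic variations, some formed from the spot processes and some from error martingales that change with the sample size. A limit theory must therefore cover triangular arrays.

Stoltenberg, Mykland and Zhang \cite[Theorem 3.2]{SMZ} gave such a theorem. (All references to \cite{SMZ} are to the arXiv version.) They assume locally bounded and mean square continuous spot covariances, a filtration generated by Wiener processes and a Poisson measure, and a Lindeberg condition. The last assumption rules out jumps in a spot process that does not depend on the sample size.

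The present paper determines when the central limit theorem holds. The statistic is a sum over pairs of increments, and the deciding quantity is the corresponding sum of squares, which we call $V^n$. Theorem~\ref{th:clt} gives mixed normality when $V^n$ converges and no single pair of jumps matters. Theorems~\ref{th:lag} and~\ref{th:time} show that convergence of $V^n$ is necessary and sufficient, the first for arbitrary jumps and the second for the functional convergence considered in \cite{SMZ}. The theorem of \cite{SMZ} turns out to need further hypotheses, as Section~\ref{sec:sharp} shows, and Corollary~\ref{cor:smz} gives its exact form.

For one fixed It\^o semimartingale with c\`adl\`ag volatility, limit theorems with jumps are known for realised variance \cite{J08,JP} and for pre-averaging estimators \cite{JPV,Koike}. The jump term in our variance formula has the form found there. Pure jump processes have non-Gaussian limits at other rates \cite{DJT,HP}. A central limit theorem for volatility-of-volatility is given in \cite{Vetter}, and minimax rates under price jumps in \cite{Liu}; in both the volatility is continuous. Normality of quadratic forms has been studied for independent variables \cite{dJ}, Wiener and Poisson integrals \cite{NP,PT}, and martingale differences \cite{GTT}, with non-random limiting variance. Our criterion is a second order analogue of the Raikov-type theorems for martingales (see \cite{HH}). The proof adapts McLeish's product method \cite{McL}, with the product taken over pairs of increments.

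Section~\ref{sec:setup} contains the setup and the conditions, and Section~\ref{sec:clt} the limit theorems and the examples. Section~\ref{sec:vol} treats the two-scales estimator and the volatility-intensity problem. The longer proofs are in the appendices.

\section{The general setup and problem}\label{sec:setup}

\subsection{Setup and basic insights}

Fix $T>0$, a probability space $(\Omega,\F,P)$ and a $\sigma$-algebra $\G\subseteq\F$. Stable convergence is always with respect to $\G$. For each $n$, let $X=X^n$ be a $d$-dimensional It\^o semimartingale for a filtration $(\F^n_t)$ satisfying the usual conditions. We drop the index $n$ when convenient, write $[X]$ for the matrix $[X,X]$, and put $\F^n_t=\F^n_0$ for $t<0$.

Let $h=h_n\to0$. A \emph{kernel} $\phi_n(u,s)$ is a deterministic Borel function with values in the $d\times d$ matrices, bounded uniformly in $n$, and equal to zero unless $0<s-u\le h$. We study
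\begin{equation}\label{eq:U}
U^n_t=h^{-1/2}\int_0^t\!\int_0^{s-}\dd X_u^\top\,\phi_n(u,s)\,\dd X_s .
\end{equation}
Inner integrals are taken in versions that are predictable in $s$ (see \cite{SY}). Outer integrals are assumed to exist, which is automatic under Condition~\ref{c1} below and for the kernels of rolling statistics.

To recover the statistic of \cite{SMZ}, let $t_i=i\Delta_n$ for $0\le i\le B$, with $t_B=T$, and let $h=2K\Delta_n$. For $l=1,\dots,2K$, the points $t_i$ with $i\equiv l+K$ modulo $2K$ cut $(0,T]$ into cells. Given semimartingales $\alpha,\beta$ and deterministic c\`adl\`ag weights $f^{(l)},g^{(l)}$ bounded by one, all depending on $n$, the error of the rolling quadratic covariation is
\[
Z_n(t)=\frac1{2K}\sum_{l=1}^{2K}\Big\{\sum_{\text{cells }A}\int_{A\cap(0,t]}f^{(l)}_{s-}\,\dd\alpha_s\int_{A\cap(0,t]}g^{(l)}_{s-}\,\dd\beta_s-\int_0^tf^{(l)}_{s-}g^{(l)}_{s-}\,\dd[\alpha,\beta]_s\Big\}.
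\]
Integration by parts gives $Z_n=h^{1/2}U^n$, with $X=(\alpha,\beta)^\top$ and, for $u<s$,
\begin{equation}\label{eq:roll}
\phi_n(u,s)=\begin{pmatrix}0&p_n(u,s)\\p_n(s,u)&0\end{pmatrix},\qquad
p_n(u,s)=\frac1{2K}\sum_{l:\ u,s\text{ share a cell}}f^{(l)}_{u-}g^{(l)}_{s-}.
\end{equation}

Squaring each elementary term of \eqref{eq:U} and summing gives
\begin{equation}\label{eq:V}
V^n_t=h^{-1}\int_0^t\!\int_0^{s-}\tr\{\phi_n(u,s)^\top\dd[X]_u\,\phi_n(u,s)\,\dd[X]_s\}.
\end{equation}
The contribution of a pair of jumps, and the largest such contribution, are
\[
\xi_{u,s}=h^{-1/2}\Delta X_u^\top\phi_n(u,s)\Delta X_s,\qquad m_n=\sup_{u<s\le T}|\xi_{u,s}| .
\]
Clearly $\sum_{u<s}\xi_{u,s}^2\le V^n_T$. If $c_t\,\dd t$ is the compensator of $\dd[X]_t$, let $\bar V^n$ be \eqref{eq:V} with $c_u\,\dd u$ and $c_s\,\dd s$ in place of $\dd[X]_u$ and $\dd[X]_s$. The variance $\int_0^t\kappa^{(n)}_s\,\dd s$ of \cite{SMZ} is $2\bar V^n_t$, the factor $2$ being due to their normalisation by $K\Delta_n$.

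\subsection{Conditions}

Let $F_t(\dd y)\,\dd t$ be the compensator of the jump measure of $X$.

\begin{condition}\label{c1}
We have $X_t=X_0+\int_0^tb_s\,\dd s+M_t$, where $M$ is a martingale with $\langle M,M\rangle_t=\int_0^tc_s\,\dd s$. There are a constant $C$ and positive numbers $r_n=o(h_n)$ such that, for all $n$ and $t$,
\[
|b_t|+|\Delta X_t|+\int|y|^2F_t(\dd y)\le C,\qquad \int_0^T|c_s|^4\,\dd s\le C,\qquad\int_t^{t+r_n}\tr c_s\,\dd s\le Cr_n .
\]
\end{condition}

The matrix $c$ includes the variance of the jumps, and is set to zero outside $[0,T]$. It need not be bounded. This matters for the error martingale of realised variance, whose spot variance is neither bounded nor mean square continuous uniformly in $n$.

\begin{definition}{\sc (Slow sequences).}
A sequence of progressively measurable processes $a^n$ is \emph{slow} if $|a^n|^2$ is uniformly integrable under $P\otimes\dd t$ and, for each $\delta\in(0,1)$,
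\[
\int_0^T\E\,\big|\E(a^n_s\mid\F^n_{s-\delta h})-\E(a^n_s\mid\F^n_{s-h})\big|^2\,\dd s\to0 .
\]
\end{definition}

Thus no information about $a^n_s$ arrives at lags of order $h$, although it may arrive at much shorter or much longer lags. The integrand is at most $\E|a^n_s-a^n_{s-h}|^2$. Hence bounded sequences that are mean square continuous uniformly in $n$ are slow. So is every fixed process in $L^2(P\otimes\dd t)$, because translation is continuous in $L^2$. Slowness is preserved under sums, under multiplication by uniformly bounded deterministic functions, and under perturbations that vanish in $L^2$. It is also preserved under multiplication by $\one\{s\le\sigma_n\}$ for stopping times $\sigma_n$, since this indicator differs from $\one\{s-h\le\sigma_n\}$ on a time set of length at most $h$.

Put $X^{(1)}=X-X_0$, $X^{(2)}=[X]$, and $X^{(k)}_t=\sum_{s\le t}(\Delta X_s)^{\otimes k}$ for $k\ge3$. Under Condition~\ref{c1},
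\[
X^{(k)}_t=\int_0^ta^{(k)}_s\,\dd s+M^{(k)}_t
\]
with $M^{(k)}$ a martingale. The spot cumulants $a^{(k)}$ are $b$, $c$ and $\int y^{\otimes k}F(\dd y)$, respectively.

\begin{condition}\label{c2}
(a) For each $k$, the sequence $a^{(k)}$ is slow.

(b) There is a set of bounded variables $Y$, with linear span dense in $L^2(\G)$, each having the following property. There are uniformly bounded $(\F^n_t)$-martingales $N^n$ with $N^n_T\pto Y$ such that $\rho^{(k)}_t=\dd\langle M^{(k)},N^n\rangle_t/\dd t$ is slow for each $k$.
\end{condition}

Part (b) is empty if $\G$ is trivial. We say that the two conditions hold \emph{locally} if, for each $\eta>0$, they hold for a sequence
\begin{equation}\label{eq:loc}
\widetilde X^n_t=X^n_{t\wedge\sigma_n}-\sum_{s\le t\wedge\sigma_n}\Delta X^n_s\one\{|\Delta X^n_s|>C_\eta\}
\end{equation}
with $\limsup_nP(\widetilde X^n\ne X^n)\le\eta$, where the $\sigma_n$ are stopping times.

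\begin{lemma}\label{lem:cases}
Conditions~\ref{c1} and~\ref{c2} hold locally in each of the following cases.
\begin{itemize}
\item[(a)] The process and the filtration do not depend on $n$, $\G=\F_T$, and the drift, the diffusion matrix and $\int(|y|^2\wedge1)F_t(\dd y)$ are locally bounded.
\item[(b)] After stopping, $b$ and $c$ are bounded uniformly in $n$, the requirements of Condition~\ref{c2} hold for $b$, $c$ and $\rho^{(1)}$, and the Lindeberg condition $\int_0^T\!\int_{|y|>\eps}|y|^2F_t(\dd y)\,\dd t\pto0$ holds for all $\eps>0$.
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{app:A}. Case (b) is the setting of \cite{SMZ}, with mean square continuity of $c$ weakened to slowness, and with slowness of $b$ and $\rho^{(1)}$ added. Example~\ref{ex:feed} shows that neither addition can be omitted.

\section{Central limit theory}\label{sec:clt}

\subsection{CLT for rolling quadratic variations}

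Below, $\chi,\chi_1,\chi_2,\dots$ are independent standard normal variables, independent of $\G$.

\begin{theorem}\label{th:clt}{\sc (CLT with jumps).}
Assume that Conditions~\ref{c1} and~\ref{c2} hold locally. If $m_n\pto0$ and $V^n_T\pto V$ for a finite $\G$-measurable variable $V$, then $U^n_T$ converges stably in law to $V^{1/2}\chi$.
\end{theorem}

\begin{proof} See Appendix~\ref{app:B}. \end{proof}

The condition on $m_n$ holds when all jumps are $o_p(h^{1/4})$. It also allows jumps of order one, since it concerns only products of two distinct jumps that are close in time.

For the converse we separate the lags. For an interval $I\subseteq(0,1]$, let $U^n(I)$ and $V^n(I)$ denote $U^n_T$ and $V^n_T$ for the kernel $\phi_n(u,s)\one\{(s-u)/h\in I\}$. We can now state the main result.

\begin{theorem}\label{th:lag}{\sc (Necessary and sufficient condition).}
Assume that Conditions~\ref{c1} and~\ref{c2} hold locally, and let $V$ be a finite $\G$-measurable random measure on $(0,1]$ without atoms. The following are equivalent.
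\begin{itemize}
\item[(i)] $V^n(I)\pto V(I)$ for every interval $I$.
\item[(ii)] For all disjoint intervals $I_1,\dots,I_k$, the vector $(U^n(I_j))_{j\le k}$ converges stably in law to $(V(I_j)^{1/2}\chi_j)_{j\le k}$.
\end{itemize}
Either statement implies that $m_n\pto0$.
\end{theorem}

When the jumps vanish, one may separate times instead of lags.

\begin{theorem}\label{th:time}{\sc (Functional version).}
Assume that Conditions~\ref{c1} and~\ref{c2} hold locally and that $\sup_t|\Delta X^n_t|\pto0$. Let $(V_t)$ be a continuous nondecreasing $\G$-measurable process with $V_0=0$, and let $W'$ be a Wiener process independent of $\G$. Then $U^n$ converges stably in law in $D[0,T]$ to $(W'_{V_t})$ if and only if $V^n_t\pto V_t$ for every $t$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{th:lag} and~\ref{th:time}] See Appendix~\ref{app:C}. \end{proof}

\subsection{The asymptotic variance}

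The three corollaries below are proved in Appendix~\ref{app:D}. The first is the exact form of \cite[Theorem 3.2]{SMZ}.

\begin{corollary}\label{cor:smz}
In the setting of Lemma~\ref{lem:cases}(b), suppose that $2\bar V^n_t\pto\int_0^t\kappa_s\,\dd s$ for all $t$, with $\kappa$ $\G$-measurable. Then $(K\Delta_n)^{-1/2}Z_n$ converges stably in law to a conditionally Gaussian martingale with quadratic variation $\int_0^t\kappa_s\,\dd s$ if and only if $V^n_t-\bar V^n_t\pto0$ for all $t$. This is the case if $|\Delta X^n|\le Ch^{1/2}$.
\end{corollary}

Say that an It\^o semimartingale has \emph{dominated jumps} if, up to each time in a localising sequence,
\[
\int(|y|^2\wedge\eps^2)F_t(\dd y)\le\omega(\eps),\qquad 0<\eps\le1,
\]
for a finite deterministic function $\omega$ with $\omega(0+)=0$. All L\'evy processes qualify. So do the processes satisfying the standard Assumption (H) of \cite{JP}, whatever their jump activity.

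\begin{corollary}\label{cor:fixed}{\sc (A fixed semimartingale).}
Let $X$ be as in Lemma~\ref{lem:cases}(a), with dominated jumps. Then $m_n\pto0$ for every sequence of kernels. Hence $U^n_T$ converges stably in law to $V^{1/2}\chi$ whenever $V^n_T\pto V$.
\end{corollary}

For regular kernels the limit can be computed.

\begin{condition}\label{c3}
We have $[X^n]_t=A^n_t+\sum_{s\le t}\Delta J_s\Delta J_s^\top$, where $A^n$ is nondecreasing in the matrix order and $J$ is a fixed $\G$-measurable It\^o semimartingale with dominated jumps. For some c\`adl\`ag $\G$-measurable process $\Sigma$,
\[
\sup_{0\le t-s\le h}\Big|A^n_t-A^n_s-\int_s^t\Sigma_u\,\dd u\Big|=o_p(h).
\]
\end{condition}

A fixed process with dominated jumps and c\`adl\`ag diffusion matrix $\Sigma$ satisfies this with $J=X$. For a matrix $\Phi$, put
\[
v(\Phi)=\int_0^T\tr(\Phi^\top\Sigma_t\Phi\Sigma_t)\,\dd t+\sum_{t\le T}\Delta J_t^\top\big(\Phi^\top\Sigma_{t-}\Phi+\Phi\Sigma_t\Phi^\top\big)\Delta J_t .
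\]

\begin{corollary}\label{cor:var}{\sc (Explicit variance).}
Assume that Conditions~\ref{c1} and~\ref{c2} hold locally, and that Condition~\ref{c3} holds. Suppose that $\phi_n(u,s)-\Phi((s-u)/h)\to0$ uniformly over $h\le u<s\le T-h$, where $\Phi$ has bounded variation and vanishes outside $(0,1]$. Then both statements of Theorem~\ref{th:lag} hold with $V(\dd x)=v(\Phi(x))\,\dd x$.
\end{corollary}

\subsection{Sharpness}\label{sec:sharp}

In the following examples we use \eqref{eq:roll} with all weights equal to one and $K\to\infty$, so that $p_n(u,s)=(1-|s-u|/h)_++O(1/K)$. Each example can be built from a Poisson measure and two independent Wiener processes $W,W'$, and satisfies all the hypotheses of \cite[Theorem 3.2]{SMZ}. Write $\pi^a_t=a(\N_t-t/a^2)$, where $\N$ is a Poisson process of rate $a^{-2}$. This martingale has spot variance one and jumps of size $a$.

\begin{example}{\sc (Normality fails at jump size $h^{1/4}$).}
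Let $\alpha=\beta=\pi^a$ with $a=h^{1/4}$. Conditions~\ref{c1} and~\ref{c2} hold with $\G$ trivial, and $\bar V^n_T\to4T/3$. On the other hand,
\[
U^n_T=2\iint_{u<s}p_n(u,s)(\dd\N_u-h^{-1/2}\dd u)(\dd\N_s-h^{-1/2}\dd s).
\]
Away from the endpoints, each one-sided integral of $p_n$ is $h/2+o(h)$. Also $h^{1/2}\N_T\pto T$. The two cross terms therefore tend to $-T$ each, and the deterministic term tends to $T$. Hence
\[
U^n_T=2\iint_{u<s}p_n(u,s)\,\dd\N_u\,\dd\N_s-T+o_p(1)\ge-T+o_p(1),
\]
and no limit law is a nondegenerate normal.
\end{example}

\begin{example}{\sc (The predictable variance fails above $h^{1/2}$).}
Let $\alpha=\pi^a$, for any $a\to0$ with $a/h^{1/2}\to\infty$. Let $\beta=\int\sigma_s\,\dd W_s$, where $\sigma_s=0$ if $\N$ jumps in $[s-h,s)$, and $\sigma_s=1$ otherwise. Then $P(\sigma_s=0)\le h/a^2\to0$, so $\bar V^n_t\pto2t/3$. Moreover $\E(\sigma_t^2-\sigma_s^2)^2\le2(h\wedge|t-s|)/a^2$, which gives mean square continuity uniformly in $n$.

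The term of $V^n$ in which $\dd[\alpha]$ precedes $\dd[\beta]$ is identically zero. The other term is
\[
\int_0^t\Big\{h^{-1}\int_0^sp_n(s,u)^2\sigma_u^2\,\dd u\Big\}\dd[\alpha]_s .
\]
Its integrand is predictable, bounded, and tends to $1/3$ in $P\otimes\dd s$-measure, so $V^n_t\pto t/3$. By Theorem~\ref{th:time} with $\G$ trivial, $U^n_T$ is asymptotically normal with variance $T/3$, which is half the limit of $\bar V^n_T$.
\end{example}

\begin{example}\label{ex:feed}{\sc (Feedback at the scale of the window).}
Let $\alpha=W$ and $\gamma_s=h^{-1/2}\int_0^sp_n(u,s)\,\dd W_u$. This Gaussian process is $h$-dependent and its variance tends to $1/3$. Thus $\int_0^T|\gamma_s|\,\dd s\to\mu:=T\sqrt{2/(3\pi)}$ in $L^2$.

If $\dd\beta_s=\operatorname{sign}(\gamma_s)\,\dd s$, then $V^n=\bar V^n=0$, whereas $U^n_T=\int_0^T|\gamma_s|\,\dd s+O_p(h^{1/2})\pto\mu$. Here the drift is not slow.

If $\dd\beta_s=\operatorname{sign}(\gamma_s)\,\dd W'_s$, then $X$ is a standard planar Wiener process and $V^n_T\to2T/3$. But $U^n_T$ is bounded in $L^2$ and $\E\,U^n_TW'_T=\E\int_0^T|\gamma_s|\,\dd s\to\mu$. When $W'_T$ is $\G$-measurable, no stable limit can therefore be conditionally centred. Here Condition~\ref{c2}(a) holds and (b) fails.
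\end{example}

\section{Volatility and intensity}\label{sec:vol}

\subsection{The two-scales estimator}

Let $\Theta_t=\int_0^t\theta_s\,\dd s$ and $\Lambda_t=\int_0^t\lambda_s\,\dd s$. Suppose that $\widehat\Theta_{t_i}=\Theta_{t_i}+M^\theta_{t_i}+e^\theta_i$, with an error martingale $M^\theta$ and edge effects $e^\theta_i$, and similarly for $\widehat\Lambda$. Write $D_i^K\Theta=\Theta_{t_{i+K}}-2\Theta_{t_i}+\Theta_{t_{i-K}}$. The estimator of $[\theta,\lambda]_T$ proposed in \cite{SMZ} is
\[
{\rm TSQC}=\frac32\,\frac{{\rm QV}_{\gamma K}-{\rm QV}_K}{(\gamma^2-1)\bar h^2},\qquad
{\rm QV}_K=\frac1K\sum_{i=K}^{B-K}D_i^K\widehat\Theta\,D_i^K\widehat\Lambda ,
\]
where $\gamma\ge2$ is a fixed integer and $\bar h=K\Delta_n$. The window length is now $h=2\gamma\bar h$. With $f(x)=(1-|x|)_+$ and $w(x)=\int f(z)f(z+x)\,\dd z$, define
\[
q(x)=\frac{3\{\gamma^2w(x/\gamma)-w(x)\}}{2(\gamma^2-1)},\qquad
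\mathsf Q=\begin{pmatrix}q&-q'\\q'&-q''\end{pmatrix},\qquad
\Psi=\begin{pmatrix}0&\mathsf Q\\\mathsf Q&0\end{pmatrix}.
\]

\begin{theorem}\label{th:tsqc}{\sc (CLT for the TSQC).}
Suppose that $X^n=(\theta,M^\theta/\bar h,\lambda,M^\lambda/\bar h)^\top$ satisfies Conditions~\ref{c1} and~\ref{c2} locally, and Condition~\ref{c3}. If $K^2\bar h\to\infty$ and $B^{-1}\sum_i\{(e_i^\theta)^2+(e_i^\lambda)^2\}=o_p(\bar h^4)$, then
\[
\bar h^{-1/2}\big({\rm TSQC}-[\theta,\lambda]_T\big)\to V^{1/2}\chi\quad\text{stably in law},\qquad V=\int_0^{2\gamma}v(\Psi(x))\,\dd x .
\]
\end{theorem}

\begin{proof} See Appendix~\ref{app:E}. \end{proof}

\subsection{A model with common jumps}

\begin{example}\label{ex:model}
Let $T=1$ and $\G=\F_1$, for a fixed filtration $(\F_t)$. The log-price is $\mathcal X=\int\sigma_{s-}\dd W_s$, and $\theta=\sigma^2$. Suppose that $(\mathcal X,\theta,\lambda)$ is an It\^o semimartingale with locally bounded drift, c\`adl\`ag diffusion matrix and dominated jumps, and that $\lambda\ge0$. Leverage and common jumps of $\theta$ and $\lambda$ are allowed. Given $\G$, trades arrive according to a Poisson process $\N^n$ with intensity $n\lambda_t$.

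Let $\widehat\Theta$ be realised variance on the grid $t_i=i/n$, let $\widehat\Lambda=\N^n/n$, and let $\bar h\sqrt n\to\ell\in(0,\infty)$. Theorem~\ref{th:tsqc} then applies (see Appendix~\ref{app:E}), and the rate is $n^{1/4}$. Write $\Sigma^{\theta\theta},\Sigma^{\theta\lambda},\Sigma^{\lambda\lambda}$ for the diffusion coefficients of $(\theta,\lambda)$. Put $s^\theta=2\sigma^4/\ell^2$, $s^\lambda=\lambda/\ell^2$ and $q_j=\int_0^{2\gamma}\{q^{(j)}(x)\}^2\dd x$. With an overline denoting the sum of the values at $t-$ and $t$,
\begin{align*}
V={}&2\int_0^1\Big[q_0\{\Sigma^{\theta\theta}\Sigma^{\lambda\lambda}+(\Sigma^{\theta\lambda})^2\}+q_1(\Sigma^{\theta\theta}s^\lambda+\Sigma^{\lambda\lambda}s^\theta)+q_2s^\theta s^\lambda\Big]\dd t\\
&+\sum_{t\le1}\Big[(\Delta\lambda_t)^2(q_0\overline\Sigma^{\theta\theta}_t+q_1\overline s^{\,\theta}_t)+2q_0\Delta\theta_t\Delta\lambda_t\overline\Sigma^{\theta\lambda}_t+(\Delta\theta_t)^2(q_0\overline\Sigma^{\lambda\lambda}_t+q_1\overline s^{\,\lambda}_t)\Big].
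\end{align*}
The same verification, with $\widehat\Lambda$ replaced by $\widehat\Theta$, shows that Theorem~\ref{th:tsqc} applies to the estimation of $[\sigma^2,\sigma^2]_1$ when the volatility jumps.
\end{example}

\section{Conclusion}

In the absence of feedback at the scale of the window, mixed normality of rolling quadratic variations is decided by the single statistic $V^n$. Large jumps change the variance, and the Gaussian limit is lost when pairs of jumps have a product of order $h^{1/2}$. Our converses concern a family of statistics, indexed by lag or by time; we claim no converse for $U^n_T$ alone. We have not classified the non-Gaussian limits, and we have verified the conditions of Theorem~\ref{th:tsqc} only for a model without microstructure noise.

\appendix

\section{Notation and basic estimates}\label{app:A}

We write $|\cdot|$ for the Euclidean norm of a tensor and a dot for the inner product. The constant $C$ may change from line to line. Processes such as $\zeta$ below are extended to negative times by their initial value. Put $\eps_n=r_n/h$. Condition~\ref{c1} gives
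\begin{equation}\label{eq:win}
\int_t^{t+xh}\tr c_s\,\dd s\le C(x+\eps_n)h,\qquad x>0 .
\end{equation}
For a bounded martingale $N$ and $k\ge2$ we have $[M^{(k)},N]=\sum(\Delta X)^{\otimes k}\Delta N$. Hence
\begin{equation}\label{eq:cum}
|a^{(k)}|+|\rho^{(k)}|\le C^k\tr c,\qquad \frac{\dd\tr\langle M^{(k)},M^{(k)}\rangle}{\dd t}=\int|y|^{2k}F(\dd y)\le C^k,\qquad k\ge2 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:cases}]
(a) After \eqref{eq:loc}, with a localising time independent of $n$, Condition~\ref{c1} holds and $c$ is bounded. Take $N_t=\E(Y\mid\F_t)$ for any bounded $Y$. All $a^{(k)}$ and $\rho^{(k)}$ are fixed processes in $L^2(P\otimes\dd t)$, by \eqref{eq:cum} and, for $\rho^{(1)}$, the Kunita--Watanabe inequality. They are therefore slow.

(b) The bounded process $\int_{|y|>\eps}|y|^2F_t(\dd y)$ tends to zero in $L^2(P\otimes\dd t)$. So $\sup_t|\Delta X_t|\pto0$, and deleting the jumps larger than one changes $b$, $c$ and $\rho^{(1)}$ by terms that vanish in $L^2$. After the deletion, $\int|y|^kF(\dd y)\to0$ in $L^2$ for $k\ge3$. For $k\ge2$ the process $\rho^{(k)}$ is bounded, and
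\[
\E\int|\rho^{(k)}|\,\dd t\le C\Big\{\E\iint|y|^{4}F_t(\dd y)\,\dd t\Big\}^{1/2}\to0
\]
by Kunita--Watanabe. These sequences vanish in $L^2$, and so are slow.
\end{proof}

For fixed $s$, define the following martingales in $u$:
\[
G^s_u=h^{-1/2}\int_0^u\phi_n(r,s)^\top\dd M_r,\qquad H^{s,k}_u=\int_0^uH^{s,k-1}_{r-}\otimes\dd G^s_r\quad(k\ge1),
\]
where $H^{s,0}=1$. Put $H^{(k)}_s=H^{s,k}_s$, $\Gamma_s=H^{(1)}_s$ and $Q_s=[G^s]_s$. These are $\F^n_{s-}$-measurable, and we take predictable versions. Integration by parts and \eqref{eq:V} give
\begin{equation}\label{eq:ibp}
\Gamma_s\Gamma_s^\top=Q_s+H^{(2)}_s+H^{(2)\top}_s,\qquad V^n_t=\int_0^tQ_s\cdot\dd[X]_s .
\end{equation}
An identity between predictable processes that holds almost surely for each $s$ also holds almost surely at all jump times of $X$, because the jump compensator is absolutely continuous.

Call $H=H^n$ a \emph{window process} if $\sup_{n,s}\E|H_s|^2<\infty$, $\E(H_s\mid\F^n_{s-h})=0$, and
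\[
\limsup_n\sup_s\E\,|H_s-\E(H_s\mid\F^n_{s-\delta h})|^2\le C\delta,\qquad0<\delta<1 .
\]

\begin{lemma}\label{lem:mom}
Assume Condition~\ref{c1}. Suppose that $\phi_n(u,s)$ vanishes unless $(s-u)/h$ lies in a fixed interval of length $x\le1$, and put $x_n=x+\eps_n$. Then each $H^{(k)}$, $k\ge1$, is a window process, and
\begin{gather}
\E\sup_u|H^{s,k}_u|^2\le4(Cx_n)^k/k!,\label{eq:Hk}\\
\int_0^T\tr Q_s\,\tr c_s\,\dd s\le Cx_n\tr[X]_T,\qquad \E\int_0^T\Gamma_s^\top c_s\Gamma_s\,\dd s\le Cx_n .\label{eq:Qc}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:win}, the continuous process $A=\tr\langle G^s,G^s\rangle$ is bounded by $Cx_n$. Let $\tau_a=s\wedge\inf\{u:A_u>a\}$ and $e_k(a)=\E|H^{s,k}_{\tau_a}|^2$. The It\^o isometry and a change of time give $e_k(a)\le\int_0^ae_{k-1}(a')\,\dd a'$. Hence $e_k(a)\le a^k/k!$, and Doob's inequality gives \eqref{eq:Hk}. Next, $H^{s,k}_{s-h}=0$, and
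\[
\E|H^{s,k}_s-H^{s,k}_{s-\delta h}|^2\le C(\delta+\eps_n)\,\E\sup_u|H^{s,k-1}_u|^2 .
\]
So $H^{(k)}$ is a window process. The first bound in \eqref{eq:Qc} follows by integrating over $s$ first and using \eqref{eq:win}. The second follows from the first, \eqref{eq:ibp}, and \eqref{eq:Hk} with $k=2$.
\end{proof}

\begin{lemma}\label{lem:avg}
Let $H$ be a window process and let $a$ be slow. Let $\zeta=\zeta^n$ be progressively measurable and uniformly bounded, with $\E\int_0^T|\zeta_s-\zeta_{s-h}|\,\dd s\to0$. Then
\[
\E\sup_{t\le T}\Big|\int_0^t\zeta_s\,H_s\cdot a_s\,\dd s\Big|\to0 .
\]
\end{lemma}

\begin{proof}
The product $|H||a|$ is uniformly integrable, since $H$ is bounded in $L^2$ and $|a|^2$ is uniformly integrable. We may thus replace the integrand by $\eta_s=\zeta_{s-h}H_s\cdot a_s$. With $H^\delta_s=\E(H_s\mid\F^n_{s-\delta h})$,
\[
\E(H^\delta_s\cdot a_s\mid\F^n_{s-h})=\E\big[H^\delta_s\cdot\{\E(a_s\mid\F^n_{s-\delta h})-\E(a_s\mid\F^n_{s-h})\}\bigm|\F^n_{s-h}\big].
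\]
By Cauchy--Schwarz and slowness, $\limsup_n\int_0^T\E|\E(\eta_s\mid\F^n_{s-h})|\,\dd s\le C\delta^{1/2}$ for every $\delta$. This limit is therefore zero.

For a bounded adapted $\eta$, the variables $\eta_s-\E(\eta_s\mid\F^n_{s-h})$ are uncorrelated at distances greater than $h$, so their integral over $[0,t]$ has second moment $O(h)$. By truncation, the integral tends to zero in $L^1$ for our uniformly integrable $\eta$. This proves the claim for fixed $t$. Uniformity follows by taking a fine partition of $[0,T]$, since the integral of $|\eta|$ over a cell of length $\eps$ is at most $R\eps+\int_0^T|\eta_s|\one\{|\eta_s|>R\}\dd s$.
\end{proof}

A sequence of semimartingales $Z$ is bounded in $\mathcal H^2$ if the martingale parts and the total variations of the drifts are bounded in $L^2$. Orthogonality of martingale increments and Fubini's theorem then give
\begin{equation}\label{eq:shift}
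\E\int_0^T|Z_s-Z_{s-h}|\,\dd s=O(h^{1/2}).
\end{equation}

Finally, put $\bar U=\int\Gamma^\top\dd X$ and $S=\int\Gamma^\top\dd M$. The process $U^n-\bar U$ is the integral against $X$ of a process bounded by $Ch^{1/2}$, and $\bar U-S=\int\Gamma^\top b\,\dd s$. By Lemma~\ref{lem:avg}, under Conditions~\ref{c1} and~\ref{c2},
\begin{equation}\label{eq:US}
\sup_t|U^n_t-\bar U_t|+\sup_t|U^n_t-S_t|\pto0 .
\end{equation}

\section{Proof of Theorem~\ref{th:clt}}\label{app:B}

In Steps 1--3 we assume that Conditions~\ref{c1} and~\ref{c2} hold without localisation.

\emph{Step 1: a product over pairs.} The function $\psi(x)=(1+\ii x)e^{-\ii x-x^2/2}$ satisfies $|\psi(x)|\le1$ and $|\psi(x)-1|\le C|x|^3$ for real $x$. Define
\[
\Pi_t=\exp(\ii\bar U_t+V^n_t/2)\prod_{u<s\le t}\psi(\xi_{u,s}).
\]
Then
\begin{equation}\label{eq:Pi}
|\Pi_t|\le e^{V^n_t/2},\qquad\Big|\prod_{u<s\le T}\psi(\xi_{u,s})-1\Big|\le Cm_nV^n_T .
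\end{equation}

\emph{Step 2: $\Pi$ is a stochastic exponential.} For $y\in\mathbb R^d$, the series $\sum_{k\ge0}\ii^kH^{s,k}_u\cdot y^{\otimes k}$ converges by \eqref{eq:Hk}. It solves $Z=1+\ii\int Z_-\,\dd(y^\top G^s)$. The Dol\'eans-Dade formula \cite[Theorem I.4.61]{JS} at $u=s$ gives
\begin{equation}\label{eq:Es}
\begin{split}
\mathcal E_s(y)&:=\sum_{k\ge0}\ii^kH^{(k)}_s\cdot y^{\otimes k}\\
&=\exp\big(\ii\Gamma_s^\top y+\tfrac12y^\top Q_sy\big)\prod_{u<s}\psi\big(h^{-1/2}\Delta X_u^\top\phi_n(u,s)y\big).
\end{split}
\end{equation}
Both sides are predictable in $s$ and continuous in $y$, so we may take $y=\Delta X_s$ at the jump times. Let
\[
L_t=\sum_{k\ge1}\ii^k\int_0^tH^{(k)}_s\cdot\dd X^{(k)}_s .
\]
By \eqref{eq:cum}, \eqref{eq:Hk}, \eqref{eq:Qc} and the bound on $\int|c|^4\dd s$, the $k$th term has $\mathcal H^2$ norm at most $C^k/\sqrt{k!}$. So $L$ is bounded in $\mathcal H^2$. If $c^\circ$ denotes the diffusion matrix of $X$, then
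\[
L_t=\ii\bar U_t-\int_0^tH^{(2)}_s\cdot c^\circ_s\,\dd s+\sum_{s\le t}\{\mathcal E_s(\Delta X_s)-1-\ii\Gamma_s^\top\Delta X_s\}.
\]
The stochastic exponential of $L$ is therefore
\[
\exp\Big(\ii\bar U_t+\int_0^t\big\{\tfrac12\Gamma_s^\top c^\circ_s\Gamma_s-H^{(2)}_s\cdot c^\circ_s\big\}\dd s\Big)\prod_{s\le t}\mathcal E_s(\Delta X_s)e^{-\ii\Gamma_s^\top\Delta X_s}.
\]
By \eqref{eq:ibp}, the integrand in braces is $\frac12Q_s\cdot c^\circ_s$. By \eqref{eq:Es}, the whole expression then equals $\Pi_t$. Thus $\Pi=1+\int\Pi_-\,\dd L$.

\emph{Step 3: the expectation of $\Pi$.} Fix $R>0$ and let $\tau=\inf\{t:V^n_t>R\}$. Since $|\Pi_-|\le e^{R/2}$ on $[0,\tau]$, the stopped process $\Pi^\tau$ is bounded in $\mathcal H^2$. Let $Y$ and $N=N^n$ be as in Condition~\ref{c2}(b), and put $\zeta_s=\one\{s<\tau\}\Pi_s$. Integration by parts gives
\[
\E\,N_T\Pi^\tau_T-\E\,N_T=\sum_{k\ge1}\ii^k\,\E\int_0^T\zeta_sH^{(k)}_s\cdot\big(N_sa^{(k)}_s+\rho^{(k)}_s\big)\,\dd s .
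\]
The $k$th term is at most $C^k/\sqrt{k!}$, uniformly in $n$. By \eqref{eq:shift}, both $\zeta$ and $\zeta N$ satisfy the hypothesis of Lemma~\ref{lem:avg}, so each term tends to zero. Since $N_T\to Y$ in $L^2$ and $\Pi^\tau_T$ is bounded in $L^2$, it follows that
\begin{equation}\label{eq:key}
\E\,Y\Pi^\tau_T\to\E\,Y .
\end{equation}
By density, \eqref{eq:key} holds for every $Y\in L^2(\G)$.

\emph{Step 4: conclusion.} Return to the hypotheses of the theorem. Fix $\eta>0$, and apply Steps 1--3 to the sequence \eqref{eq:loc}, marking its quantities with a tilde. Stopping and deleting jumps can only decrease $\dd[X]$, so $\widetilde V^n_T\le V^n_T$. Let $Y_0$ be $\G$-measurable with $|Y_0|\le1$, and take $Y=Y_0e^{-V/2}\one\{V<R\}$ in \eqref{eq:key}.

On $\{V<R\}$, outside an event whose probability tends to zero, we have $\widetilde\tau>T$ and
\[
|Y\widetilde\Pi^{\widetilde\tau}_T|\le e^{(V^n_T-V)/2}\le2 .
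\]
On $\{\widetilde X^n=X^n\}$, \eqref{eq:US} and \eqref{eq:Pi} give $Y\widetilde\Pi^{\widetilde\tau}_T=Y_0\one\{V<R\}e^{\ii U^n_T}+o_p(1)$. The sequence $Y\widetilde\Pi^{\widetilde\tau}_T$ is uniformly integrable, and hence
\[
\limsup_n\big|\E\,Y_0\one\{V<R\}(e^{\ii U^n_T}-e^{-V/2})\big|\le3\eta .
\]
Let $\eta\to0$ and then $R\to\infty$. Replacing $\phi_n$ by $z\phi_n$ gives $\E\,Y_0e^{\ii zU^n_T}\to\E\,Y_0e^{-z^2V/2}$ for every real $z$, which is the assertion. \qed

\section{Proofs of Theorems~\ref{th:lag} and~\ref{th:time}}\label{app:C}

\begin{proof}[Proof of Theorem~\ref{th:lag}]
Assume (i). For any finite partition of $(0,1]$ into intervals,
\[
m_n^2\le\max_jV^n(I_j)\pto\max_jV(I_j).
\]
Since $V$ has no atoms, $m_n\pto0$. Now apply Theorem~\ref{th:clt} to the kernel $\sum_jz_j\phi_n(u,s)\one\{(s-u)/h\in I_j\}$. Its statistic \eqref{eq:V} is $\sum_jz_j^2V^n(I_j)$, so (ii) follows by the Cram\'er--Wold device.

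For the converse, divide $I$ into $k$ intervals $I_1,\dots,I_k$ of equal length. We show that, whether or not (ii) holds,
\begin{equation}\label{eq:sq}
\lim_{k\to\infty}\limsup_nP\Big(\Big|\sum_{j=1}^kU^n(I_j)^2-V^n(I)\Big|>\eps\Big)=0,\qquad\eps>0 .
\end{equation}
This suffices. Indeed, under (ii), $\sum_jU^n(I_j)^2-V(I)$ converges in law to $\sum_jV(I_j)(\chi_j^2-1)$. This variable has conditional mean zero and conditional variance at most $2V(I)\max_jV(I_j)$, which tends to zero as $k\to\infty$.

To prove \eqref{eq:sq}, we may assume that the conditions hold without localisation. A subscript $j$ will refer to the kernel restricted to $I_j$. Put $x_n=1/k+\eps_n$. By \eqref{eq:US}, $U^n(I_j)=S_{j,T}+o_p(1)$. By It\^o's formula and \eqref{eq:ibp},
\[
\sum_jS_{j,T}^2-V^n(I)=2\int_0^T\sum_jH^{(2)}_{j,s}\cdot\dd[X]_s+2D_T,\qquad D=\int\sum_jS_{j,s-}\Gamma_{j,s}^\top\,\dd M_s .
\]
For fixed $s$, the $H^{(2)}_{j,s}$ are martingale integrals over disjoint time intervals, and hence orthogonal. By \eqref{eq:Hk}, the first term has $L^1$ norm at most $Ck^{1/2}x_n$, which tends to $Ck^{-1/2}$.

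For the second term,
\[
\langle D,D\rangle_T\le\sum_{j,j'}\int_0^TS_{j,s}S_{j',s}\,\Gamma_{j,s}^\top\Gamma_{j',s}\tr c_s\,\dd s .
\]
By \eqref{eq:ibp} and polarisation, $\Gamma_j^\top\Gamma_{j'}-\one\{j=j'\}\tr Q_j$ is a window process. The sequence $\tr c$ is slow. Each $S_j$ is bounded in $\mathcal H^2$, so $\sup_s|S_{j,s}|=O_p(1)$. Truncate the $S_j$ at a high level and apply Lemma~\ref{lem:avg}, using \eqref{eq:shift}. For fixed $k$ this gives
\begin{align*}
\langle D,D\rangle_T&\le\sum_j\int_0^TS_{j,s}^2\tr Q_{j,s}\tr c_s\,\dd s+o_p(1)\\
&\le Cx_n\tr[X]_T\sum_j\sup_sS_{j,s}^2+o_p(1),
\end{align*}
where the second line uses \eqref{eq:Qc}. By Doob's inequality and \eqref{eq:Qc}, $\E\sum_j\sup_sS_{j,s}^2\le Ckx_n$. This has a limit not depending on $k$, and $\E\tr[X]_T\le C$. Hence $\langle D,D\rangle_T\pto0$ as $n\to\infty$ and then $k\to\infty$. Lenglart's inequality \cite[Lemma I.3.30]{JS} gives the same for $D_T$, and \eqref{eq:sq} follows.
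\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:time}]
First let the conditions hold without localisation. By \eqref{eq:ibp},
\[
[S]_t-V^n_t=2\int_0^tH^{(2)}_s\cdot c_s\,\dd s+2\int_0^tH^{(2)}_s\cdot\dd M^{(2)}_s .
\]
The first integral vanishes uniformly in $t$ by Lemma~\ref{lem:avg}. The quadratic variation of the second is at most $\sup_s|\Delta X_s|^2\sum_s|H^{(2)}_s|^2|\Delta X_s|^2$, and this sum has bounded expectation. So the quadratic variation is bounded in $L^1$ and tends to zero in probability. By Davis's inequality,
\begin{equation}\label{eq:SV}
\sup_t|[S]_t-V^n_t|\pto0 .
\end{equation}
In general, \eqref{eq:SV} holds for each localised sequence \eqref{eq:loc}.

Suppose that $V^n_t\pto V_t$ for all $t$. By monotonicity and the continuity of $V$, the convergence is uniform in $t$. Thus $m_n^2\le\sup_t\Delta V^n_t\pto0$. Theorem~\ref{th:clt}, applied to $\phi_n(u,s)$ times a step function of $s$, gives stable convergence of the finite-dimensional distributions.

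For tightness, pass to a localised sequence. The increments of $\widetilde V^n$ are bounded by those of $V^n$. Take stopping times $\sigma\le\sigma'\le\sigma+\delta_n$, with $\delta_n\to0$. By \eqref{eq:SV}, $[\widetilde S]_{\sigma'}-[\widetilde S]_\sigma\pto0$. As $\E[\widetilde S]_T\le C$, Davis's inequality gives $\E|\widetilde S_{\sigma'}-\widetilde S_\sigma|\to0$. Aldous's criterion \cite[Theorem VI.4.5]{JS} shows that $\widetilde S$ is tight. By \eqref{eq:US}, and because $\eta$ is arbitrary, so is $U^n$.

Conversely, suppose that $U^n$ converges stably to $(W'_{V_t})$. Fix $t$ and put $s_j=jt/k$. For a localised sequence,
\[
\sum_j(\widetilde S_{s_j}-\widetilde S_{s_{j-1}})^2-[\widetilde S]_t=2\int_0^t\vartheta_s\,\dd\widetilde S_s,
\]
where $\vartheta_s=\widetilde S_{s-}-\widetilde S_{s_{j-1}}$ on $(s_{j-1},s_j]$. The limit of $U^n$ is continuous, so $\limsup_k\limsup_nP(\sup|\vartheta|>\eps)\le\eta$ for every $\eps>0$. On $\{\sup|\vartheta|\le\eps\}$, the integral agrees with $\int\vartheta\one\{|\vartheta|\le\eps\}\dd\widetilde S$, whose $L^2$ norm is at most $C\eps$. Let $\eps\to0$ and then $\eta\to0$. With \eqref{eq:US} and \eqref{eq:SV}, this proves the analogue of \eqref{eq:sq} for $\sum_j(U^n_{s_j}-U^n_{s_{j-1}})^2-V^n_t$. The argument following \eqref{eq:sq} then gives $V^n_t\pto V_t$.
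\end{proof}

\section{Proofs of Corollaries~\ref{cor:smz}--\ref{cor:var}}\label{app:D}

\begin{proof}[Proof of Corollary~\ref{cor:smz}]
Since $(K\Delta_n)^{-1/2}Z_n=\sqrt2\,U^n$, the equivalence is Theorem~\ref{th:time}. Suppose that $|\Delta X|\le Ch^{1/2}$, and localise. Then $\int|y|^4F(\dd y)\le Ch$. Put
\[
R_s=Q_s-\langle G^s,G^s\rangle_s=h^{-1}\int_0^s\phi_n(u,s)^\top\dd M^{(2)}_u\,\phi_n(u,s).
\]
The part of this integral over an interval of length $\delta h$ has second moment at most $C\delta$. So $R$ is a window process, and $\E|Q_s|^2\le C$. Now
\[
V^n_t-\bar V^n_t=\int_0^tQ_s\cdot\dd M^{(2)}_s+\int_0^tR_s\cdot c_s\,\dd s .
\]
The first term has second moment $O(h)$, and the second vanishes by Lemma~\ref{lem:avg}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
It suffices to show that a fixed process $J$ with dominated jumps satisfies
\begin{equation}\label{eq:JJ}
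h^{-1}\sum_{0<s-u\le h}|\Delta J_u|^2|\Delta J_s|^2\pto0 .
\end{equation}
After localisation, the jumps and $\int|y|^2F(\dd y)$ are bounded. There are finitely many jumps larger than $\eps$, so for small $h$ no pair in the sum contains two of them. For the other pairs, compensate first the later jump and then the earlier one. This bounds their expected contribution by $CT\omega(\eps)$. Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:var}]
We verify Theorem~\ref{th:lag}(i). Since $\Phi\one_I$ also has bounded variation, we may take $I=(0,1]$.

By \eqref{eq:win}, the increments of $\tr[X]$ over $[0,2h]$ and $[T-2h,T]$ are $O_p(h)$. Pairs $(u,s)$ in these intervals therefore contribute $O_p(h)$ to $V^n_T$. Moreover, by \eqref{eq:Qc} for the identity kernel,
\[
h^{-1}\iint_{0<s-u\le h}\dd\tr[X]_u\,\dd\tr[X]_s=O_p(1).
\]
We may thus replace $\phi_n(u,s)$ by $\Phi((s-u)/h)$.

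Split each $\dd[X]$ into $\dd A^n$ and the jumps of $J$. The term with two jumps vanishes by \eqref{eq:JJ}. Since $\Phi$ has bounded variation, Condition~\ref{c3} gives
\[
\sup_s\Big|h^{-1}\int\Phi\Big(\frac{s-u}h\Big)^{\!\top}(\dd A^n_u-\Sigma_u\,\dd u)\,\Phi\Big(\frac{s-u}h\Big)\Big|\pto0 ,
\]
and likewise when we integrate over $s$ for fixed $u$. In each remaining term the other integrator has total mass $O_p(1)$. So each $\dd A^n$ may in turn be replaced by $\Sigma\,\dd t$. Substitute $x=(s-u)/h$, and note that $\Sigma_{t-xh}\to\Sigma_{t-}$ and $\Sigma_{t+xh}\to\Sigma_t$. Dominated convergence gives the limit $\int_0^1v(\Phi(x))\,\dd x$.
\end{proof}

\section{Proofs of Theorem~\ref{th:tsqc} and the claims in Example~\ref{ex:model}}\label{app:E}

\begin{proof}[Proof of Theorem~\ref{th:tsqc}]
Put $g=\one_{(0,1]}-\one_{(-1,0]}$, so that $g=-f'$ almost everywhere. The identity underlying \cite{MZ} is
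\[
D^K_i(\Theta+M^\theta)=\bar h\int f\Big(\frac{s-t_i}{\bar h}\Big)\dd\theta_s+\int g\Big(\frac{s-t_i}{\bar h}\Big)\dd M^\theta_s .
\]
After localisation this has second moment $O(\bar h^3)$. Hence $K^{-1}\sum_i\{D^K_i(\Theta+M^\theta)\}^2=O_p(\bar h^2)$. By assumption, $K^{-1}\sum_i(D^K_ie^\theta)^2=o_p(\bar h^3)$. The same bounds hold for $\lambda$ and at scale $\gamma K$. By Cauchy--Schwarz, the edge effects change the TSQC by $o_p(\bar h^{1/2})$, and we drop them.

Put $\alpha=(\theta,M^\theta/\bar h)^\top$ and $\beta=(\lambda,M^\lambda/\bar h)^\top$. The estimator is now a bilinear form in $\dd\alpha_u$ and $\dd\beta_s$. Its matrix kernel $\mathsf Q_n(u,s)$ is uniformly bounded and supported on $|s-u|\le h$. For $u,s\in[h,T-h]$, the entries are combinations of Riemann sums of functions of bounded variation. We have
\[
\int f(z)g(z+x)\,\dd z=-w'(x),\quad\int g(z)f(z+x)\,\dd z=w'(x),\quad\int g(z)g(z+x)\,\dd z=-w''(x).
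\]
It follows that $\mathsf Q_n(u,s)=\mathsf Q((s-u)/\bar h)+O(1/K)$ uniformly on that range.

Since $w(0)=2/3$ and $w'(0)=0$, and the second derivatives at zero cancel between the two scales, $\mathsf Q(0)=\operatorname{diag}(1,0)$. After integration by parts, the diagonal term is thus
\[
[\theta,\lambda]_T+O_p(1/K+\bar h)=[\theta,\lambda]_T+o_p(\bar h^{1/2}).
\]
As $\mathsf Q(-x)^\top=\mathsf Q(x)$, the off-diagonal term is $h^{1/2}U^n_T$ for a kernel that satisfies the hypothesis of Corollary~\ref{cor:var} with $\Phi(x)=\Psi(2\gamma x)$ on $(0,1]$. That corollary, with $h/\bar h=2\gamma$, gives the result.
\end{proof}

\begin{proof}[Verification of Example~\ref{ex:model}]
Let $(\F^n_t)$ be generated by $(\F_t)$ and $\N^n$. Every $(\F_t)$-martingale is an $(\F^n_t)$-martingale, and has no jump in common with $\N^n$. Let $s_*$ be the last grid point before $s$. Put $z_s=\sqrt n(\mathcal X_s-\mathcal X_{s_*})$ and $\ell_n=\bar h\sqrt n$. The edge effects vanish, $K^2\bar h\to\infty$, and
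\[
M^\theta/\bar h=2\ell_n^{-1}\int z\,\dd\mathcal X,\qquad M^\lambda/\bar h=\ell_n^{-1}n^{-1/2}(\N^n-n\Lambda).
\]
Localise so that $\sigma$, $\lambda$, the jumps and the characteristics of $(\mathcal X,\theta,\lambda)$ are bounded. Then all moments of $z_s$ are bounded uniformly in $n$ and $s$.

\emph{Conditions~\ref{c1} and~\ref{c3}.} Let $r$ be either $n^{-3/4}$ or $h$. We claim that, uniformly over intervals $A$ of length at most $r$,
\begin{equation}\label{eq:ex}
\int_Az_s\,\dd s,\qquad\int_A(z_s^2-\sigma_s^2/2)\,\dd s,\qquad\int_A(n^{-1}\dd\N^n_s-\lambda_s\,\dd s)
\end{equation}
are $o_p(r)$. First replace $\sigma_s^2/2$ by $n\int_{s_*}^s\sigma_u^2\,\dd u$. The three integrals over successive grid cells are then martingale differences of order $1/n$ in every $L^p$. The Burkholder and Doob inequalities, with a union bound over $O(1/r)$ blocks, bound the supremum by $O_p(r^{-1/p}(r/n)^{1/2})$. Incomplete cells contribute $O_p(n^{-1+1/p})$. Both bounds are $o_p(r)$ for large $p$.

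The replacement itself costs $o(r)$ on each path. To see this, approximate the c\`adl\`ag function $\sigma^2$ uniformly by a step function; each step and each endpoint of $A$ then costs $O(1/n)$. The same approximation allows us to insert a c\`adl\`ag factor into the first two integrands of \eqref{eq:ex}.

The case $r=n^{-3/4}$ shows that the last bound in Condition~\ref{c1} holds with probability tending to one. Also $\int|c|^4\dd s=O_p(1)$. Both bounds can thus be enforced by further stopping. The case $r=h$ gives Condition~\ref{c3} with $J=(\theta,0,\lambda,0)^\top$. The matrix $\Sigma$ consists of the diffusion matrix of $(\theta,\lambda)$, the diagonal entries $s^\theta$ and $s^\lambda$, and zeros. Evaluating $v(\Psi(x))$ gives the stated $V$.

\emph{Condition~\ref{c2}.} We use bounded $(\F_t)$-martingales $N$ for which $\dd\langle W,N\rangle/\dd t$ is bounded. Their terminal values are dense in $L^2(\G)$. Indeed, given a bounded martingale $N$ with density $\nu=\dd\langle W,N\rangle/\dd t$, subtract $\int\nu\one\{|\nu|>R\}\dd W$ and stop the result when it becomes large.

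Every entry of $a^{(k)}$ or $\rho^{(k)}$ is now a bounded deterministic multiple of a fixed process in $L^2$, or of $z_s\vartheta_s$ or $z_s^2\vartheta_s$ with $\vartheta$ fixed and bounded. In the last two cases we may replace $\vartheta_s$ by $\vartheta_{s-1/n}$, with an error that vanishes in $L^2$. Given $\F^n_{s_*}$, the variable $z_s$ has mean zero, and $z_s^2$ has the same mean as $n\int_{s_*}^s\sigma_u^2\,\dd u$. The latter differs from $n(s-s_*)\sigma_s^2$ by a term that vanishes in $L^2(P\otimes\dd s)$. Since $1/n=o(h)$, all these sequences are slow.
\end{proof}

\end{document}
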